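\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}[lem]{Remark}
\newtheorem{defini}[lem]{Definition}

\title[The fractional heat equation in Besov spaces]
{Sharp well-posedness and generic non-existence for the
nonlinear (fractional) heat equation in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the Besov spaces $B^s_{p,q}$, $s\in\R$, $1\le p,q\le\infty$,
over $\R^n$ or $\T^n$, in which $u_t+(-\Delta)^\alpha u=u^k$ is locally
well-posed, for every $n\ge1$, every $\alpha>0$ and every integer $k\ge2$.
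Molinet and Tayachi had done so for $n=1$, $k=p=2$ and $1/2<\alpha\le1$.
There are two regularity thresholds, and where they meet the index $q$ is
restricted from below as well as from above. For even $k$, in particular for
the quadratic equation, we show that in each of the remaining spaces a
generic datum has no weak solution bounded in that space, and that uniqueness
is unconditional above the scaling index.
\end{abstract}

\maketitle

\noindent{\it Keywords:} Fractional heat equation, Besov spaces,
Well-posedness, Non-existence, Unconditional uniqueness.

\section{Introduction and main results}

We consider the Cauchy problem
\begin{equation}\label{NLH}
u_t+D^\theta u=u^k,\qquad u(0,\cdot)=u_0,
\end{equation}
for a real function $u(t,x)$, $t\in(0,T)$, $x\in K$. Here $K=\R^n$ or $\T^n$,
$k\ge2$ is an integer, $\theta=2\alpha>0$ and $D^\theta=(-\Delta)^\alpha$.
When $k$ is even, replacing $u$ by $-u$ reverses the sign of the nonlinearity,
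so both signs are covered. With $S(t)=e^{-tD^\theta}$, the integral form of
\eqref{NLH} is
\begin{equation}\label{int}
u=S(\cdot)u_0+\cL(u^k),\qquad \cL g(t)=\int_0^tS(t-t')g(t')\,dt'.
\end{equation}
We ask in which spaces $B=B^s_{p,q}(K)$ this problem is well-posed. The answer
involves the numbers
\[
m=\max(p,k),\qquad s_c=\frac np-\frac{\theta}{k-1},\qquad
s_*=\frac np-\frac nm-\frac\theta k,\qquad r=\frac{n(k-1)}{\theta}.
\]
The index $s_c$ comes from scaling, $s_*$ is the threshold for free solutions
to be locally in $L^k_{t,x}$, and $r=1$ corresponds to the Fujita exponent.
Note that $s_*-s_c=\frac n{kr}-\frac nm$.

Well-posedness above $s_*$ has a long history, and many instances of case (i)
below can be found in \cite{BC,KY,MYZ,R,W}. Molinet and Tayachi \cite{MT} took
$n=1$, $k=p=2$, $1/2<\alpha\le1$, $q<\infty$, and proved that well-posedness
holds exactly when $s>-\alpha$, or $s=-\alpha$ and $q\le2$. For $\alpha\le1/2$
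they obtained well-posedness in $H^s$ for $s\ge1/2-2\alpha$, $s>-\alpha$, and
ill-posedness at $(\alpha,s)=(1/2,-1/2)$. The latter follows Iwabuchi and Ogawa
\cite{IO}, who had treated $H^{-1}(\R^2)$ for $\alpha=1$.

The closest later works concern $\theta=2$. For $k=3$, Chevyrev, Oh and Wang
\cite{COW} proved norm inflation in $B^s_{\infty,\infty}$, $s\le-2/3$. They also
explained how to obtain it in $B^s_{p,q}(\T^n)$ for $s<-2/3$, or $s=-2/3$ and
$q>3$, which is sharp when $p=\infty$. For $r>1$, Brandolese and Cortez
\cite{BCo} found data that are small in $\dot B^{-2/k}_{kr,q}(\R^n)$, $q>k$, and
blow up. Diebou and Phuc \cite{DP} recently proved that small data in
$\dot B^{-2/k}_{kr,k}$, and in a larger capacitary space, give global solutions.
We will see that the problem is nevertheless ill-posed in $B^{-2/k}_{kr,k}$
when $r>k$. For nonnegative solutions and $\theta\le2$, necessary conditions for
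existence are given in \cite{BP,HI}.

Our aim is to settle the question for all values of the parameters. At $s=s_*$
we replace the sum spaces of \cite{MT} by $L^k_tL^m_x$, as suggested in
\cite{COW} for $p=\infty$. The counterexamples use the high-to-low frequency
transfer of \cite{BT,IO,MT} and the positivity of the Fourier transform, as in
\cite{BCo,MS}. Ill-posedness for \emph{small} $q$ has a precedent for a
chemotaxis system \cite{LYZ}. To prove non-existence we combine the test
function method \cite{BP,MP} with oscillating test functions and a Baire
argument. No maximum principle is used, so $\theta>2$ is allowed.

We call a function \emph{band-limited} if its Fourier transform has compact
support. Bounded solutions of \eqref{int} are unique by Gronwall's lemma.

\begin{defini}
Problem \eqref{NLH} is locally well-posed in $B$ if every $f\in B$ has a
neighbourhood $U$ and a time $T>0$ such that each band-limited $u_0\in U$ gives
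a bounded solution of \eqref{int} on $[0,T]\times K$, and the map $u_0\mapsto u$
extends continuously from $U$ to $C([0,T];B)$.
\end{defini}

\begin{theo}\label{T1}
Let $n\ge1$, $\theta>0$, $k\ge2$, $s\in\R$ and $1\le p,q\le\infty$. Problem
\eqref{NLH} is locally well-posed in $B^s_{p,q}(K)$ if and only if one of the
following holds:
\begin{itemize}
\item[(i)] $s>s_*$ and $s\ge s_c$;
\item[(ii)] $s=s_*>s_c$ and $q\le k$;
\item[(iii)] $s=s_*=s_c$ and $1<r\le q\le k$.
\end{itemize}
In these cases every $u_0\in B$ gives a solution of \eqref{int} in
$C([0,T];B)\cap Y_T$, where $Y_T$ is defined in Section~\ref{S2}. It is unique
in $Y_T$, and the solution map is real analytic.
\end{theo}

\begin{rem}\rm
For $k=2$, well-posedness in $H^s(K)$ therefore holds exactly when
$s\ge\max(-\alpha,n/2-2\alpha)$ and $(\alpha,s)\ne(n/2,-n/2)$. To illustrate
(iii), $u_t=\Delta u+u^2$ is well-posed in $B^{-1}_{n,q}(\R^n)$ exactly for
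$3/2\le q\le2$ if $n=3$, only for $q=2$ if $n=4$, and for no $q$ if $n\ge5$.

When (i)--(iii) fail, we show that arbitrarily small smooth data blow up in
arbitrarily short time, except in the case
\begin{equation}\label{E}
s=s_*=s_c,\qquad q<r,\qquad q\le k,
\end{equation}
where we show that they blow up or undergo norm inflation in $B$.
\end{rem}

For even $k$ the failure is much stronger. We regard functions on $\T^n$ as
periodic functions on $\R^n$, and set $\omega(x)=(1+|x|^2)^{-(n+\theta)/2}$.

\begin{defini}
A weak solution on $(0,T)$ is a function $u$ with
$\int_0^T\!\int_{\R^n}|u|^k\omega<\infty$ such that, for all
$\phi\in C_c^\infty([0,T)\times\R^n)$,
\begin{equation}\label{weak}
\langle u_0,\phi(0)\rangle+\iint u^k\phi=\iint u\,(D^\theta\phi-\phi_t).
\end{equation}
\end{defini}

\begin{theo}\label{T2}
Let $k$ be even and suppose that {\rm(i)--(iii)} fail. Outside the case
\eqref{E}, the data that admit a weak solution on some interval $(0,T)$ form a
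meagre subset of $B$. In the case \eqref{E}, the data that admit a weak
solution in $L^\infty(0,T;B)$ for some $T>0$ form a meagre subset of $B$.
\end{theo}

The exception cannot be removed: if \eqref{E} holds and $r\le k$, then
$B\subset B^s_{p,k}$ and solutions exist by (iii). By Remark~\ref{Rw} below,
Theorem~\ref{T2} makes the classification for even $k$ independent of the
precise definition of well-posedness.

\begin{theo}\label{T3}
Let $k$ be even and $u_0\in B$.
\begin{itemize}
\item[(a)] If $s>s_c$, there is at most one weak solution in $L^\infty(0,T;B)$.
\item[(b)] If $r<1$, then for any $s,p,q$ there is at most one weak solution on
$(0,T)$. There is one for some $T>0$ if and only if
\begin{equation}\label{crit}
\sup_{y\in\R^n}\int_0^1\!\int_{|x-y|<1}|S(t)u_0|^k\,dx\,dt<\infty .
\end{equation}
\end{itemize}
\end{theo}

Part (b) covers $n=1$, $k=2$, $\alpha>1/2$, the range of the main theorem of
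\cite{MT}. On the circle it says that a weak solution exists exactly when
$u_0\in H^{-\alpha}(\T)$.

Sections~\ref{S2} and \ref{S3} contain the function spaces and the linear
estimates. The two halves of Theorem~\ref{T1} are proved in Sections~\ref{S4}
and \ref{S5}, and Theorem~\ref{T2} in Section~\ref{S6}. Section~\ref{S7} contains
the proof of Theorem~\ref{T3} and a discussion of the nonlinearity $-u^k$.

We always take $0<T\le1$ and put $k'=k/(k-1)$. The letters $c,C$ denote positive
constants, and $X\lesssim X'$ means $X\le CX'$.

\section{Resolution spaces}\label{S2}

Let $\T^n=(\R/2\pi\Z)^n$, and let $\hat K$ be $\R^n$ with Lebesgue measure or
$\Z^n$ with counting measure. We normalize the Fourier transform by
$f(x)=\int_{\hat K}\hat f(\xi)e^{ix\cdot\xi}d\xi$, so that
$\widehat{fg}=\hat f*\hat g$. For every $\rho>0$, the ball $\{|\xi|\le\rho\}$ has
measure at least $c\rho^n$ in $\hat K$.

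Fix $\eta\in C_c^\infty(\R^n)$, radial and non-increasing, with $\eta=1$ for
$|\xi|\le1$ and $\eta=0$ for $|\xi|\ge2$. For $j\ge0$ let $P_j$ have symbol
$\eta(2^{-j}\xi)$, and let $\Delta_j=P_j-P_{j-1}$, with $P_{-1}=0$. The Banach
space $B=B^s_{p,q}(K)$ consists of the real distributions with
\[
\|f\|_B=\big\|\big(2^{js}\|\Delta_jf\|_{L^p}\big)_{j\ge0}\big\|_{\ell^q}<\infty .
\]
For $q=\infty$ we require, here and in the spaces below, that the sequence tend
to zero. Thus band-limited functions are dense in $B$.

We use Bernstein's inequalities freely \cite{BCD}. They give
$L^a\hookrightarrow B^{n/p-n/a}_{p,\infty}$ for $1\le a\le p$, if we ignore the
decay requirement. Real interpolation between two values of $a$
\cite[Chapter~5]{BL} yields the classical embedding
\begin{equation}\label{jaw}
L^a(K)\hookrightarrow B^{n/p-n/a}_{p,a}(K),\qquad 1<a<p .
\end{equation}

In case (i) we define $Y_T$ and $\cN_T$ by the Chemin--Lerner norms
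\[
\|u\|_{Y_T}=\big\|\big(2^{j(s+\theta/k)}\|\Delta_ju\|_{L^k_TL^p}\big)_j\big\|_{\ell^q},
\qquad
\|g\|_{\cN_T}=\big\|\big(2^{js}\|\Delta_jg\|_{L^1_TL^p}\big)_j\big\|_{\ell^q}.
\]
Then $\|\Delta_ju\|_{L^k_TL^m}\lesssim2^{-j(s-s_*)}\|u\|_{Y_T}$, so
$P_ju\to u$ in $L^k_TL^m$. In cases (ii) and (iii) we set
\[
Y_T=L^k_TL^m,\qquad \cN_T=L^1_TL^{m/k}.
\]
In all cases, the norm of a fixed $u\in Y_T$ over a time interval tends to zero
with the length of the interval.

\section{Linear estimates}\label{S3}

The kernel $\Gamma_t$ of $S(t)$ on $\R^n$ satisfies \cite{MYZ}
\begin{equation}\label{ker}
|\Gamma_t(x)|\lesssim t^{-n/\theta}\omega(t^{-1/\theta}x),
\end{equation}
and we have the standard bound
\begin{equation}\label{block}
\|\Delta_jS(t)f\|_{L^p}\lesssim e^{-ct2^{j\theta}}\|\Delta_jf\|_{L^p},
\qquad 0\le t\le1,\ j\ge0 .
\end{equation}

\begin{lem}\label{Llin}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}. Uniformly in $T\le1$,
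\[
\|S(\cdot)f\|_{Y_T\cap C([0,T];B)}\lesssim\|f\|_B,\qquad
\|\cL g\|_{Y_T\cap C([0,T];B)}\lesssim\|g\|_{\cN_T}.
\]
\end{lem}

\begin{proof}
By \eqref{block},
\[
\|\Delta_jS(\cdot)f\|_{L^\infty_TL^p}+2^{j\theta/k}\|\Delta_jS(\cdot)f\|_{L^k_TL^p}
\lesssim\|\Delta_jf\|_{L^p}.
\]
The same holds for $\cL g$, with $\|\Delta_jg\|_{L^1_TL^p}$ on the right. Each
block is continuous in time with values in $L^p$, and the tails of the series
are uniformly small. This proves the lemma in case (i). In every case it also
shows that $S(\cdot):B\to C([0,T];B)$ and $\cL:L^1_TB\to C([0,T];B)$ are bounded.

In cases (ii) and (iii), put $c_j=2^{js_*}\|\Delta_jf\|_{L^p}$. Then
$\|S(t)f\|_{L^m}\lesssim\sum_j2^{j\theta/k}e^{-ct2^{j\theta}}c_j$. Since
$\sum_j2^{j\theta/k}e^{-ct2^{j\theta}}\lesssim t^{-1/k}$, H\"older's inequality
gives
\[
\int_0^1\|S(t)f\|_{L^m}^kdt
\lesssim\sum_jc_j^k\int_0^1t^{\frac1k-1}2^{j\theta/k}e^{-ct2^{j\theta}}dt
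\lesssim\sum_jc_j^k\le\|f\|_B^k,
\]
because $q\le k$. By Minkowski's inequality, $\cL$ maps $L^1_TB$ into $Y_T$. It
remains to see that $L^{m/k}\hookrightarrow B$. We have $1\le m/k\le p$ and
\[
\frac np-\frac{nk}m-s_*=(k-1)(s_*-s_c).
\]
In case (ii) this is positive, and Bernstein's inequality suffices. In case
(iii) we have $m/k=r$, $1<r<p$ and $q\ge r$, so \eqref{jaw} applies.
\end{proof}

We next prepare the test functions. Write $\omega_\lambda(x)=\omega(\lambda x)$.
Let $\cW$ be the space of smooth $\psi$ on $\R^n$ with
$|\partial^\nu\psi|\le C_\nu\omega$ for all $\nu$; it contains $\omega$. We have
\begin{equation}\label{conv}
N^n\omega_N*\omega_\lambda\lesssim\omega_\lambda,\qquad N\ge\lambda .
\end{equation}
This is clear for $\lambda|x|\le1$. Otherwise one splits the integral at
$|y|=|x|/2$.

\begin{lem}\label{Lw}
{\rm(a)} If $N\ge\lambda\ge1$ and
$|\partial^\nu\psi|\le C_\nu N^{|\nu|}\omega_\lambda$ for all $\nu$, then
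$|D^\theta\psi|\lesssim N^\theta\omega_\lambda$. In particular
$D^\theta\cW\subset\cW$.

{\rm(b)} For $\psi\in\cW$ and $Q>0$, uniformly in $y\in\R^n$, $\lambda\ge1$ and
$l\ge0$,
\[
|\langle\Delta_lh,\psi(\lambda(\cdot-y))\rangle|
\lesssim\lambda^{-n}\min\big(1,(2^{-l}\lambda)^Q\big)\|\Delta_lh\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
(a) Take an integer $Q>n+\theta$, and let $H$ be the kernel of the multiplier
$|\xi|^\theta(1+|\xi|^2)^{-Q}$. The part $|\xi|\sim2^l$, $l\in\Z$, contributes at
most $C2^{l(n+\theta)}\min(1,2^{-2Ql})(1+2^l|x|)^{-n-\theta-1}$ to $|H|$. Hence
$|H|\lesssim\omega$. Now apply \eqref{conv} to
$D^\theta\psi=N^{\theta+n}H(N\cdot)*(1-N^{-2}\Delta)^Q\psi$.

(b) For $2^l\le\lambda$ this is trivial. Otherwise we may take $Q$ even, write
$\Delta_lh=D^Qh_l$ with
$\|h_l\|_{L^\infty}\lesssim2^{-lQ}\|\Delta_lh\|_{L^\infty}$, and integrate by
parts.
\end{proof}

By (b), every Besov space pairs continuously with $\cW$. Multiplying by
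$\eta(x/R)$, letting $R\to\infty$ and regularizing in time, we see that
\eqref{weak} extends to all $\phi\in C^1([0,T];\cW)$ with $\phi(T)=0$. In
particular, for $\psi\in\cW$ and almost every $t$,
\begin{equation}\label{slice}
\langle u(t),\psi\rangle=\langle u_0,\psi\rangle
+\int_0^t\!\int\big(u^k\psi-u\,D^\theta\psi\big).
\end{equation}
For $\Psi\in C_c^\infty((0,T)\times\R^n)$, the function
$\phi(t)=\int_t^TS(t'-t)\Psi(t')dt'$ is admissible by \eqref{ker} and
\eqref{conv}, and $D^\theta\phi-\phi_t=\Psi$. So weak solutions satisfy
\eqref{int}. Conversely, a solution of \eqref{int} with
$\iint|u|^k\omega<\infty$ is a weak solution, by Fubini's theorem.

\begin{rem}\label{Rw}\rm
Let $k$ be even. Suppose that $u\in C([0,T];B)$ belongs to
$L^k_{\rm loc}((0,T)\times\R^n)$ and solves \eqref{NLH} in the sense of
distributions. With $\psi_R=\eta(\cdot/R)\omega$ and $0<t_1<t_2<T$,
\[
\int_{t_1}^{t_2}\!\!\int u^k\psi_R=\langle u(t_2)-u(t_1),\psi_R\rangle
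+\int_{t_1}^{t_2}\langle u,D^\theta\psi_R\rangle\,dt
\lesssim\sup_t\|u(t)\|_B ,
\]
uniformly in $R\ge1$, $t_1$ and $t_2$. Hence $u$ is a weak solution.
\end{rem}

\section{Well-posedness}\label{S4}

\begin{lem}\label{Lmul}
Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}. Uniformly in $T$,
$\|u_1\cdots u_k\|_{\cN_T}\lesssim\prod_i\|u_i\|_{Y_T}$.
\end{lem}

\begin{proof}
In cases (ii) and (iii) this is H\"older's inequality. Assume (i), and let
$\|u_i\|_{Y_T}=1$. Put $\kappa=\frac{\theta}{k(k-1)}$. Choose
$0<\beta<\min(\kappa,\frac{s-s_*}{k-1})$, and define $a\in[m,\infty]$ by
$\frac na=\big(\min(\kappa,\frac nm)-\beta\big)_+$. Since $s\ge s_c$ and $s>s_*$,
\begin{equation}\label{par}
\frac np-s-\frac\theta k\le\min\Big(\kappa,\frac nm\Big)\le\frac na+\beta\le\kappa .
\end{equation}
Define $b$ and $p_1$ by
\[
\frac1b=\min\Big(1,\frac1p+\frac{k-1}a\Big)=\frac1{p_1}+\frac{k-1}a .
\]
Then $1\le b\le p$, and $p\le p_1\le m$ because $a\ge k$. Therefore
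\[
\gamma:=s+\frac\theta k-\frac np+\frac n{p_1}-(k-1)\beta\ge s-s_*-(k-1)\beta>0 .
\]
By telescoping, $u_1\cdots u_k=\sum_jF_j$ in $L^1_TL^{m/k}$, where
\[
F_j=\sum_{i=1}^k\Big(\prod_{i'<i}P_{j-1}u_{i'}\Big)\,\Delta_ju_i\,
\Big(\prod_{i'>i}P_ju_{i'}\Big)
\]
has spectrum in $\{|\xi|\le k2^{j+1}\}$. Bernstein's inequality and \eqref{par}
give
\[
\|P_ju_i\|_{L^k_TL^a}\lesssim2^{j\beta},\qquad
\|\Delta_ju_i\|_{L^k_TL^{p_1}}\lesssim2^{j(\frac np-\frac n{p_1}-s-\frac\theta k)}c_j,
\]
with $\|(c_j)\|_{\ell^q}\lesssim1$, and $c_j\to0$. Thus
$\|F_j\|_{L^1_TL^b}\lesssim2^{-j\gamma}c_j$. Moreover, by \eqref{par},
\[
s+\frac nb-\frac np-\gamma=(k-1)\Big(\frac na+\beta\Big)-\frac\theta k\le0 .
\]
Using Bernstein's inequality from $L^b$ to $L^p$, we obtain
\[
2^{ls}\|\Delta_l(u_1\cdots u_k)\|_{L^1_TL^p}
\lesssim\sum_{j\ge l-C}2^{-(j-l)\gamma}c_j ,
\]
and Young's inequality for sequences concludes the proof.
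\end{proof}

By Lemmas~\ref{Llin} and \ref{Lmul}, there is $\eps_0>0$, independent of $T$,
such that $u\mapsto S(\cdot)u_0+\cL(u^k)$ is a strict contraction of the closed
ball of radius $2\eps_0$ in $Y_T$ whenever $u_0$ lies in
\[
U_T=\{u_0\in B:\ \|S(\cdot)u_0\|_{Y_T}<\eps_0\}.
\]
The sets $U_T$ are open and translation invariant, and they cover $B$. The
fixed point belongs to $C([0,T];B)$, and it depends analytically on $u_0$ by
the implicit function theorem. Any two solutions in $Y_T$ have small norm on
short intervals. The same estimate, applied on successive intervals, shows that
they coincide.

It remains to check that band-limited data give bounded solutions. We use the
parameter trick of Angenent \cite{A}. If $u_0\in U_T$ is band-limited, then
$y\mapsto u_0(\cdot+y)$ is smooth with values in $U_T$. The solution map is
smooth and commutes with translations, so $y\mapsto u(\cdot,\cdot+y)$ is smooth
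with values in $C([0,T];B)$. All space derivatives of $u$ thus belong to
$C([0,T];B)$, and $u$ is bounded. This proves the positive half of
Theorem~\ref{T1}.

\section{Ill-posedness results}\label{S5}

Suppose that (i)--(iii) fail. Since $s_*-s_c=\frac n{kr}-\frac nm$, we are in one
of the following cases.
\begin{itemize}
\item[(F1)] $s<s_c$.
\item[(F2)] $s<s_*$, or $s=s_*$ and $q>k$; moreover $p\ge k$ or $r<1$.
\item[(F3)] $s=s_*=s_c$, $r=1$ and $p\le k$.
\item[(F4)] \eqref{E} holds; then $p=kr$ and $s=-\theta/k=n/p-n/r$.
\end{itemize}
Indeed, if $s\ge s_c$ then $s_c\le s\le s_*$, so $m\ge kr$. If $p<k$, this forces
$r\le1$, and $r=1$ leads to (F3). The other possibilities are (F2), (F3) with
$p=k$, and (F4).

\subsection{The initial data}\label{data}
Write $f\succeq g$ if $\hat f\ge\hat g$. Below, $N$ and $\lambda$ are powers of
$2$ with $1\le\lambda\le N/4$. Let $\chi\in\mathcal S(\R^n)$ have Fourier
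transform $\eta$. Define $\chi_\lambda$ on $K$ by
$\hat\chi_\lambda(\xi)=\lambda^{-n}\eta(\xi/\lambda)$; it is $\chi(\lambda x)$ or
its periodization. Set
\[
E_N=\cos(Nx_1)+\cos((k-1)Nx_1),\qquad
w_{N,\lambda}=N^{\theta/k}\lambda^{n/k}E_N\chi_\lambda\succeq0 .
\]
The spectrum of $w_{N,\lambda}$ lies in $\{N/2\le|\xi|\le kN\}$, so
$\|w_{N,\lambda}\|_B\lesssim N^{s+\theta/k}\lambda^{n/k-n/p}$. We use the following
data, where $L$ is large and $\eps$ is small.

In case (F1), $g=L\lambda^{\theta/(k-1)}E_{4\lambda}\chi_\lambda$. Then
$\|g\|_B\lesssim L\lambda^{s-s_c}\to0$ as $\lambda\to\infty$.

In case (F2), $g=LJ^{-1/k}\sum_{j=J+1}^{2J}w_{2^j,\lambda_j}$, where $\lambda_j=1$
if $p\ge k$ and $\lambda_j=2^{j-2}$ if $p<k$. The spectra have bounded overlap,
so
\begin{equation}\label{gF2}
\|g\|_B\lesssim LJ^{-1/k}\big\|(2^{j(s-s_*)})_{J<j\le2J}\big\|_{\ell^q}\to0
\quad\text{as }J\to\infty .
\end{equation}

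In case (F3), $g=\eps\,w_{N,N/4}$. Then $\|g\|_B\lesssim\eps$.

In case (F4), with $N\ge2^{J+2}$,
\[
g=\sum_{j=1}^Ja_jw_{N,2^j},\qquad a_j^k=\eps^kJ^{-1/r}2^{j(n/r-n)},\quad a_j>0 .
\]
Thus $g=\eps J^{-1/p}N^{\theta/k}E_NG$, with $G=\sum_{j=1}^J2^{jn/p}\chi_{2^j}$.
We have $|G(x)|\lesssim\min(2^{Jn/p},|x|^{-n/p},|x|^{-n-1})$, where $|x|$ is the
distance to $0$ in $K$. Hence $\|G\|_{L^p}^p\lesssim J$ and $\|g\|_B\lesssim\eps$.

\subsection{Two consequences of positivity}
Let $g$ be one of these data, and suppose that a bounded solution $u$ exists on
$[0,T]$. Picard iteration in the Wiener algebra gives $u(t)\succeq0$. This
persists on all of $[0,T]$, because then
$\|\hat u(t)\|_{L^1}=u(t,0)\le\|u\|_{L^\infty}$. By \eqref{int},
\begin{equation}\label{mono}
u(t)\succeq S(t-t_0)u(t_0),\qquad
u(t)\succeq\int_{t_0}^tS(t-t')u^k(t')\,dt',\qquad t_0\le t .
\end{equation}
In particular $u\succeq\cL(v^k)$, where $v=S(\cdot)g$.

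\begin{lem}\label{Losc}
Let $g=\sum_ia_iw_{N_i,\lambda_i}$ be a finite sum with $a_i\ge0$. For
$t\ge\max_iN_i^{-\theta}$,
\[
\widehat{\cL(v^k)}(t,\xi)\ge c\,e^{-t|\xi|^\theta}\sum_{i:\ |\xi|\le\lambda_i/2}a_i^k .
\]
\end{lem}

\begin{proof}
Write $w_i=w_{N_i,\lambda_i}$. We have $v^k\succeq\sum_ia_i^k(S(\cdot)w_i)^k$, and
$S(t')w_i\succeq cw_i$ for $t'\le N_i^{-\theta}$. The constant term of $E_N^k$ is
at least $2^{-k}$, so
$w_{N,\lambda}^k\succeq2^{-k}N^\theta\lambda^n\chi_\lambda^k$. Finally,
$\lambda^n\widehat{\chi_\lambda^k}(\xi)\ge c$ for $|\xi|\le\lambda/2$, as one sees
by restricting $k-1$ of the frequencies to the ball of radius $\lambda/(2k)$.
It remains to integrate the $i$-th term over $0\le t'\le N_i^{-\theta}$.
\end{proof}

The next lemma is a form of the blow-up argument of \cite{BCo,MS}. Put
$V(t,\rho)=\int_{|\xi|\le\rho}\hat u(t,\xi)\,d\xi$.

\begin{lem}\label{Lblow}
There is $C_0=C_0(k,\theta)$ such that $V(t,\rho)\le C_0\rho^{\theta/(k-1)}$
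whenever $t+C_0\rho^{-\theta}\le T$.
\end{lem}

\begin{proof}
By \eqref{mono},
$V(t+\rho^{-\theta},k\rho)\ge e^{-k-k^\theta}\rho^{-\theta}V(t,\rho)^k$. Let
$\rho_i=k^i\rho$, $t_0=t$ and $t_{i+1}=t_i+\rho_i^{-\theta}$. All the $t_i$ lie in
$[0,T]$ if $C_0\ge(1-k^{-\theta})^{-1}$. The numbers
$b_i=\rho_i^{-\theta/(k-1)}V(t_i,\rho_i)$ satisfy $b_{i+1}\ge cb_i^k$. If
$cb_0^{k-1}\ge1$, then $b_i\ge b_0$ for all $i$. Hence $V(t_i,\rho_i)\to\infty$,
which contradicts the boundedness of $u$.
\end{proof}

Applying the lemma with a fixed large $\rho$, we get
\begin{equation}\label{low}
V(T/2,1/2)\le C(T).
\end{equation}

\subsection{The cases (F1), (F2) and (F3)}
We show that, for any given $T$, no bounded solution exists on $[0,T]$ for
suitable arbitrarily small $g$.

In case (F1), $V(0,4k\lambda)=g(0)\ge cL\lambda^{\theta/(k-1)}$. This contradicts
Lemma~\ref{Lblow} if $L$ is fixed large and $\lambda\to\infty$.

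In case (F2), Lemma~\ref{Losc} gives $V(T/2,1/2)\ge cL^k$ for large $J$. This
contradicts \eqref{low} if $L=L(T)$ is fixed large and $J\to\infty$.

In case (F3), Lemma~\ref{Losc} gives $\hat u(t,\xi)\ge c\eps^k$ for
$(N/8)^{-\theta}\le t\le T$ and $|\xi|\le t^{-1/\theta}$. For these $t$ and for
$|\xi|\le1/2$, it follows that
\[
\widehat{u^k}(t,\xi)\ge c\eps^{k^2}t^{-n(k-1)/\theta}=c\eps^{k^2}t^{-1}.
\]
By \eqref{mono}, $V(T/2,1/2)\ge c\eps^{k^2}\log\big((N/8)^\theta T/2\big)$. This
contradicts \eqref{low} as $N\to\infty$.

\subsection{The case (F4)}
Suppose that the solution exists up to $t=N^{-\theta}$. By Lemma~\ref{Losc},
$\hat u(t,\xi)\ge ca_j^k$ for $|\xi|\le2^{j-1}$. The symbols of the $\Delta_j$ are
nonnegative, so for $2\le j\le J$,
\[
2^{js}\|\Delta_{j-2}u(t)\|_{L^p}\ge c2^{-jn/r}\Delta_{j-2}u(t,0)
\ge c2^{j(n-n/r)}a_j^k=c\eps^kJ^{-1/r}.
\]
Therefore $\|u(t)\|_B\ge c\eps^kJ^{1/q-1/r}$. This tends to infinity with $J$,
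while $t\to0$ and $\|g\|_B\lesssim\eps$. The proof of Theorem~\ref{T1} is
complete.

\section{Generic non-existence for even powers}\label{S6}

In this section $k$ is even, so $u^k\ge0$. Let $\zeta(t)=(1-t)_+^2$, let $u$ be a
weak solution on $(0,T)$, and let $\lambda^{-\theta}\le T$. Take
$\phi_\lambda=\zeta(\lambda^\theta t)\omega_\lambda(x)$ in \eqref{weak}. By
Lemma~\ref{Lw}(a),
\begin{equation}\label{test1}
\langle u_0,\omega_\lambda\rangle+\iint u^k\phi_\lambda
\le C\lambda^\theta\iint|u|\,\zeta(\lambda^\theta t)^{1/2}\omega_\lambda .
\end{equation}
Since $\zeta^{1/2}\le\zeta^{1/k}$ on $[0,\infty)$, Young's inequality gives
\begin{equation}\label{test2}
\langle u_0,\omega_\lambda\rangle+\frac12\iint u^k\phi_\lambda
\le C\lambda^{\frac\theta{k-1}-n}.
\end{equation}

\subsection{Reduction}
For an integer $M\ge1$, let $\cA_M$ be the set of $u_0\in B$ that admit a weak
solution on $(0,T)$, $T=1/M$, with $\iint u^k\omega\le M$. In case (F4) we also
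require $\|u\|_{L^\infty_TB}\le M$. The set in Theorem~\ref{T2} is
$\bigcup_M\cA_M$, so it suffices to show that each $\cA_M$ is nowhere dense.

Suppose that $\cA_M$ is dense in a ball. We may assume that its centre $f$ is
band-limited. From now on, constants may depend on $M$ and $f$, but not on
$L,J,N,\lambda$. Let $g$ be as in Section~\ref{data}, small enough for $f+g$ to
lie in the ball. In cases (F3) and (F4) this fixes $\eps$.

Put $\psi_{N,\lambda}(x)=\cos(Nx_1)\chi(\lambda x)$. This function has a
nonnegative Fourier transform. The transform of $\omega$ is continuous and
positive, since $\omega$ is an integrable positive mixture of Gaussians. As
$g\succeq0$, Parseval's formula gives $\langle g,\omega_\lambda\rangle\ge0$. It also
gives $\langle g,\psi_{N,\lambda}\rangle\ge caN^{\theta/k}\lambda^{-n/k'}$ whenever
$aw_{N,\lambda}$ is one of the terms of $g$. Moreover
$|\langle f,\omega_\lambda\rangle|\lesssim\lambda^{-n}$, and
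$\langle f,\psi_{N,\lambda}\rangle=0$ for large $N$.

For a given $g$ we will use only finitely many test functions. We can therefore
choose $u_0\in\cA_M$ so close to $f+g$ that, for all of them,
\begin{align}
\langle u_0,\omega_\lambda\rangle&\ge\langle g,\omega_\lambda\rangle-C\lambda^{-n}
\ge-C\lambda^{-n},\label{p1}\\
\langle u_0,\psi_{N,\lambda}\rangle&\ge caN^{\theta/k}\lambda^{-n/k'}
\quad\text{for each term $aw_{N,\lambda}$ of $g$}.\label{p2}
\end{align}
Let $u$ be a corresponding solution. For $N^{-\theta}\le T$ and $\lambda\ge1$, set
\[
\mu(N,\lambda)=\int_0^{N^{-\theta}}\!\!\!\int u^k\omega_\lambda\le M,\qquad
I(N,\lambda)=(N^\theta\lambda^n)^{1/k'}\int_0^{N^{-\theta}}\!\!\!\int|u|\,\omega_\lambda .
\]

\begin{lem}\label{Lkey}
We have $I(N,\lambda)\lesssim\mu(N,\lambda)^{1/k}$ and, for any numbers
$\lambda_j\ge1$,
\begin{equation}\label{hardy}
\sum_{j:\ 2^{-j\theta}\le T}I(2^j,\lambda_j)^k\lesssim M .
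\end{equation}
If $aw_{N,\lambda}$ is a term of $g$, then
\begin{equation}\label{lower}
a\lesssim I(N,\lambda)+N^{-\theta/k}\lambda^{n/k'}\mu(N,\lambda).
\end{equation}
\end{lem}

\begin{proof}
The function $t^{-1/(2(k-1))}$ is integrable at $0$. So H\"older's inequality
gives
\[
I(N,\lambda)^k\lesssim\int_0^{N^{-\theta}}\!\!\!\int(N^\theta t)^{1/2}u^k\omega_\lambda .
\]
This proves the first claim. It also proves \eqref{hardy}, because
$\omega_\lambda\le\omega$ and the sum of $(2^{j\theta}t)^{1/2}$ over
$2^{j\theta}t\le1$ is bounded.

Now take $\phi=\zeta(N^\theta t)\psi_{N,\lambda}$ in \eqref{weak}. It vanishes for
$t\ge N^{-\theta}$. We have $|\phi|\lesssim\omega_\lambda$ and, by
Lemma~\ref{Lw}(a), $|D^\theta\phi-\phi_t|\lesssim N^\theta\omega_\lambda$. Hence
\[
\langle u_0,\psi_{N,\lambda}\rangle
\lesssim\mu(N,\lambda)+N^{\theta/k}\lambda^{-n/k'}I(N,\lambda),
\]
and \eqref{lower} follows from \eqref{p2}.
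\end{proof}

\subsection{The case (F1)}
On the spectrum of $g$ we have $\hat\omega_\lambda\ge c\lambda^{-n}$, so
$\langle g,\omega_\lambda\rangle\ge cL\lambda^{\theta/(k-1)-n}$. By \eqref{p1} and
\eqref{test2}, $L\le C$. This is a contradiction if $L$ is fixed large and
$\lambda\to\infty$.

\subsection{The case (F2)}
Here $2^{-j\theta/k}\lambda_j^{n/k'}$ decays exponentially in $j$, since either
$\lambda_j=1$ or $r<1$. For fixed $L$ and large $J$, \eqref{lower} therefore gives
$I(2^j,\lambda_j)\ge cLJ^{-1/k}$ for $J<j\le2J$. By \eqref{hardy},
$L^k\lesssim M$, which is false for large $L$.

\subsection{The case (F3)}
Since $r=1$, the factor $N^{-\theta/k}(N/4)^{n/k'}$ is a constant. As $\mu\le M$,
Lemma~\ref{Lkey} gives $\mu(N,N/4)\ge c\eps^k$. Let $\lambda=2^j\le N/4$, with
$\lambda^{-\theta}\le T$. Then
\[
\iint u^k\phi_\lambda\ge\zeta(4^{-\theta})\,\mu(N,N/4)\ge c\eps^k .
\]
Because $(\theta+n)/k'=\theta$, the right side of \eqref{test1} is at most
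$CI(\lambda,\lambda)$. With \eqref{p1} we get
\[
I(2^j,2^j)\ge c\eps^k-C2^{-jn}.
\]
This holds for $j_0\le j\le\log_2N-2$, with $j_0$ independent of $N$. It
contradicts \eqref{hardy} as $N\to\infty$.

\subsection{The case (F4)}
Fix $J$. For $N$ large, Lemma~\ref{Lkey} gives $\mu(N,2^j)\ge ca_j^k$ for
$1\le j\le J$. Choose $t\in(N^{-\theta},2N^{-\theta})$ such that
$\|u(t)\|_B\le M$ and \eqref{slice} holds for $\psi=\omega_{2^j}$, $1\le j\le J$.
By H\"older's inequality,
\[
\Big|\int_0^t\!\int u\,D^\theta\omega_{2^j}\Big|
\lesssim2^{j\theta}M^{1/k}N^{-\theta/k'},
\]
which is negligible as $N\to\infty$. So \eqref{slice} and \eqref{p1} give
\[
d_j:=2^{j(n-n/r)}\langle u(t),\omega_{2^j}\rangle\ge c\eps^kJ^{-1/r}-C2^{-jn/r},
\qquad1\le j\le J .
\]
On the other hand, $\|\Delta_lu(t)\|_{L^\infty}\lesssim2^{ln/r}c_l$, with
$\|(c_l)\|_{\ell^q}\le M$. Lemma~\ref{Lw}(b), with $Q=2n/r$, yields
$|d_j|\lesssim\sum_l2^{-|j-l|n/r}c_l$. Taking $\ell^q$ norms, we obtain
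$\eps^kJ^{1/q-1/r}\le C$. This is false for large $J$, and Theorem~\ref{T2} is
proved.

\section{Further remarks}\label{S7}

\subsection{Unconditional uniqueness}
We prove Theorem~\ref{T3}. Let $0<\sigma<\theta/(k-1)$. For $g$ defined on
$(0,T)\times\R^n$ and extended by zero, put
\[
[g]=\sup_{\lambda\ge1,\ t_0\in\R,\ y\in\R^n}\lambda^{n-\sigma}
\int_{t_0}^{t_0+\lambda^{-\theta}}\!\!\!\int|g(t,x)|\,\omega_\lambda(x-y)\,dx\,dt .
\]
Let $Z_T$ be the Morrey space with norm $\|u\|_{Z_T}=[u^k]^{1/k}$.

We argue in the manner of Hedberg \cite{H}. Split $\cL=\sum_j\cL_j$, where
$\cL_j$ is the part with $2^{-(j+1)\theta}<t-t'\le2^{-j\theta}$. Only the $j\ge0$
with $2^{-(j+1)\theta}<T$ occur. By \eqref{ker},
$\|\cL_jg\|_{L^\infty}\lesssim2^{j\sigma}[g]$. By Minkowski's inequality and
translation invariance, $[\cL_jg]\lesssim2^{-j\theta}[g]$. Therefore
$\|\cL_jg\|_{Z_T}^k\lesssim2^{j((k-1)\sigma-\theta)}[g]^k$. Summing over $j$ and
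using H\"older's inequality,
\begin{equation}\label{morrey}
\|\cL(u_1\cdots u_k)\|_{Z_T}\lesssim T^\delta\prod_i\|u_i\|_{Z_T},\qquad
\delta=\frac{\theta-(k-1)\sigma}{k\theta}>0 .
\end{equation}
Applied on successive short intervals, this shows that \eqref{int} has at most
one solution in $Z_T$.

(a) As $s>s_c$, we may take $\sigma>n/p-s$. By Lemma~\ref{Lw}(b),
\[
|\langle h,\psi(\lambda(\cdot-y))\rangle|\lesssim\lambda^{\sigma-n}\|h\|_B
\qquad\text{for $\psi=\omega$ and $\psi=D^\theta\omega$}.
\]
Let $u\in L^\infty(0,T;B)$ be a weak solution. By \eqref{slice}, for almost all
$t_1<t_2\le t_1+\lambda^{-\theta}$,
\[
\int_{t_1}^{t_2}\!\!\int u^k\omega_\lambda(x-y)
\lesssim\lambda^{\sigma-n}\|u\|_{L^\infty_TB}.
\]
Hence $u\in Z_T$, and uniqueness follows.

(b) As $r<1$, we may take $\sigma=n$. Then $[g]$ is comparable to
$\sup_y\int_0^T\!\int_{|x-y|<1}|g|$. Let $u$ be any weak solution. Apply
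\eqref{test2}, with $\lambda=T^{-1/\theta}$, to the translates of $u$. Since
$\langle u_0,\omega_\lambda(\cdot-y)\rangle$ is bounded in $y$, we find that
$u\in Z_{T'}$ for every $T'<T$. This gives uniqueness. It also gives
$S(\cdot)u_0=u-\cL(u^k)\in Z_{T'}$, and \eqref{crit} follows because $S(t)u_0$ is
bounded for $T'\le t\le1$. Conversely, if \eqref{crit} holds, then \eqref{morrey}
and the contraction principle give a solution in $Z_T$ for small $T$. This
proves Theorem~\ref{T3}.

We make no claim of unconditional uniqueness at $s=s_c$. For the nonlinearity
$|u|u$, with $\theta=2$ and $n=4$, it is known to fail in the critical space
$L^2$ \cite{Te}.

\subsection{Odd powers with the absorbing sign}
Let $k$ be odd, and replace $u^k$ by $-u^k$ in \eqref{NLH}. Section~\ref{S4} does
not use the sign, so (i)--(iii) still imply well-posedness.

When $s_*>s_c$, these conditions also remain necessary. Suppose that they fail,
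and take the data $g$ of case (F2), now with $L$ small. Then $g\to0$ in $B$ as
$J\to\infty$, by \eqref{gF2}, while $\|g\|_{B^{s_*}_{p,k}}\lesssim L$. By case (ii),
the solution exists on $[0,1]$, and
\[
u=v-\cL(v^k)+O(L^{2k-1})\quad\text{in }C([0,1];B^{s_*}_{p,k}).
\]
Since $\Delta_0v=0$, Lemma~\ref{Losc} gives $|\Delta_0u(t,0)|\ge cL^k$ for
$2^{-J\theta}\le t\le1$. The solution map is therefore discontinuous at the
origin.

When $s_*<s_c$, the classification can be false for this sign. If $\theta\le2$,
the maximum principle and the $L^2$ contraction property give well-posedness in
$L^2=B^0_{2,2}$ in every dimension, although $s_c>0$ for large $n$. We do not
classify the absorbing odd powers when $s_*\le s_c$.

\end{document}
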